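\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\par\noindent{\LARGE\bf Side Conditions for the Einstein Equations\\ in Four Dimensions\par}

\begin{quote}\small
Analytic side conditions (differential constraints) of arbitrary order are studied for the
four-dimensional Lorentzian vacuum Einstein equations with any cosmological constant.
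It is proved that if nontrivial side conditions leave, modulo diffeomorphisms, arbitrary functions
of at least two variables in the solution, then the generic solutions are algebraically special or
admit a homothetic vector field. At this level of generality the two traditional simplifying
assumptions of general relativity are therefore the only possible ones. In the algebraically
general case the number of arbitrary functions is shown to be two or four.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Most methods of constructing particular solutions of a partial differential equation amount to
appending further equations to it. Lie reduction, Yanenko's method of differential
constraints~\cite{Yanenko} and the nonclassical method~\cite{BlumanCole} are all of this kind.
Olver and Rosenau~\cite{OR86} put forward this common point of view and raised the problem of
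determining the \emph{side conditions} which a given equation admits. Some requirement on the size
of the solution set has to be made, since each individual solution satisfies a suitable side
condition~\cite{OR87}. It is natural to ask that arbitrary functions remain in the solution. The
main difficulty is then that \emph{there is no a priori bound on the order of the side conditions.}

We consider this problem for the vacuum Einstein equations
\begin{equation}\label{EqEinstein}
\Ric(g)=\Lambda g
\end{equation}
for a Lorentzian metric~$g$ in four dimensions. Modulo diffeomorphisms, their general solution
depends on four functions of three variables. Two kinds of side conditions have dominated the search
for exact solutions since the 1950s~\cite{MacCallum,Stephani}. One is the existence of a Killing or,
more generally, homothetic vector field. The other is that the metric be algebraically special,
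i.e., that its Weyl tensor have a repeated principal null direction. Both can leave arbitrary
functions of two variables. Many other assumptions, e.g., on Killing tensors or on the embedding
class, have been examined one at a time~\cite{Stephani}.

This experience leads to several questions. Is there a third kind of side condition which is as weak
as these two? Can conditions of high order achieve what the familiar ones cannot? Do the Einstein
equations have reductions to three independent variables which give large families of algebraically
general (Petrov type~I) metrics without symmetry? We answer these questions in the negative.

The closest earlier result of unrestricted order is due to Anderson and
Torre~\cite{AndersonTorre,TorreAnderson}, who proved that the generalized symmetries of the vacuum
equations are scalings and generalized diffeomorphisms. It concerns identities which hold on all
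solutions and so does not apply to subsystems, whose study was left open in~\cite{TorreAnderson}.
The generality of various given systems was computed in~\cite{Seiler,Siklos}. In Riemannian
signature, Pantilie and Wood~\cite{Pantilie,PantilieWood} classified the Einstein metrics fitting
one particular ansatz, that of a harmonic morphism with one-dimensional fibres. We know of no
earlier classification in which the form of the side conditions for~\eqref{EqEinstein} is left free.

The main conclusions, stated precisely in Theorem~\ref{TheoremMain}, are as follows.
\begin{itemize}\itemsep=0ex
\item
If nontrivial side conditions leave arbitrary functions of at least two variables, then they leave
functions of exactly two variables, and their generic solutions are algebraically special or admit a
non-null homothetic vector field. For $\Lambda\ne0$ this is a Killing field.
\item
The two cases are read off from the characteristic variety. A line in it gives a repeated principal
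null direction. If there is no line, its one-dimensional part is a single conic, and in the
algebraically general case the plane of this conic is orthogonal to the homothety.
\item
In the algebraically general case there are either two or four arbitrary functions.
\end{itemize}
Side conditions leaving only functions of one variable are not classified here.

The proof uses second variations within the family of solutions, at the level of principal symbols.
This makes the order of the side conditions irrelevant. The use of resonant interactions of waves as
obstructions goes back to the theory of integrability~\cite{ZakharovSchulman}. The back-reaction and
transport laws in Section~\ref{SecConic} are algebraic versions of those for high-frequency
gravitational waves~\cite{ChoquetBruhat,Isaacson}.

Classes of Einstein metrics and their variations are defined in Section~\ref{SecClasses}, and their
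characteristic varieties in Section~\ref{SecChar}. The possible shapes of these varieties are found
in Section~\ref{SecResonance}. Section~\ref{SecShear} gives a criterion for a shear-free congruence
to be generated by a homothety, and Section~\ref{SecConic} verifies this criterion for a
characteristic conic. The classification is completed in Section~\ref{SecMain}.

\section{Classes of Einstein metrics and their variations}\label{SecClasses}

We work locally in the analytic category, with $\Lambda$ fixed. Let $J^r$ be the space of $r$-jets
of Lorentzian metrics on~$\mathbb R^4$. For $r\geqslant2$ let $\mathrm{Ein}^r\subset J^r$ be the
manifold defined by~\eqref{EqEinstein} and its total derivatives of order at most $r-2$.

\begin{definition}\label{DefClass}
A \emph{class of Einstein metrics} is a sequence $\E=(\E^r)_{r\geqslant2}$ of nonempty connected
analytic submanifolds $\E^r\subset\mathrm{Ein}^r$ such that

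(a) the natural projection maps $\E^{r+1}$ submersively into $\E^r$;

(b) the total derivatives of any local function vanishing on $\E^r$ vanish on $\E^{r+1}$;

(c) the natural lifts to $J^r$ of vector fields on $\mathbb R^4$ are tangent to $\E^r$.

\noindent
The class is \emph{proper} if some $\E^r$ is not open in $\mathrm{Ein}^r$. A local property holds
for \emph{generic metrics} of~$\E$ if, for some~$r$, there is a dense open subset of~$\E^r$ such
that every analytic metric whose $r$-jets lie in this subset has the property.
\end{definition}

\begin{note}\label{NoteAuxiliary}
Side conditions may involve auxiliary unknowns, such as tetrads or potentials, and need not be
covariant. Suppose that together with~\eqref{EqEinstein} they have been completed to an involutive
system. Add an arbitrary local diffeomorphism as one more unknown and replace $g$ by its pull-back.
Near a generic point, the images in the spaces~$J^r$ of the prolongations of this system form a
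class. Hence Definition~\ref{DefClass} covers such conditions as well. We refer to~\cite{Malgrange}
for generic involutivity and for the existence of analytic solutions.
\end{note}

\begin{definition}
Let $N(r)$ be the codimension, at a generic point of~$\E^r$, of the span of the lifted vector
fields, i.e., the number of functionally independent scalar invariants on~$\E^r$. The
\emph{functional dimension} of~$\E$ is the least integer $d\geqslant0$ with $N(r)=O(r^d)$.
If $d\geqslant1$ and $N(r)\sim s\,r^d/d!$, we say that $\E$ \emph{depends on $s$ functions of $d$
variables}.
\end{definition}

We fix a class~$\E$. Let $K_0$ be the union of the fields of fractions of the rings of real analytic
functions on the manifolds~$\E^r$, and let $K$ be its algebraic closure. The total
derivatives~$D_i$ are commuting derivations of~$K$. Near each point of a dense open subset of a
suitable~$\E^r$, finitely many elements of~$K$ can be represented by complex-valued analytic
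functions so that finitely many given differential identities are preserved. In this way identities
over~$K$ give statements about generic metrics.

Tensors have components in~$K$ unless stated otherwise. A dot denotes the scalar product given
by~$g$, which we use to raise and lower indices, and a colon denotes full contraction. We put
$X\odot Y=X\otimes Y+Y\otimes X$. The ring $\D=K[D_1,\dots,D_4]$ is filtered by order, with
$\gr\D=K[\xi]$, and we write $\sigma=\sigma(\xi)=\xi\cdot\xi$.

Choose jet coordinates $y^A$ such that those of order at most~$r$, together with~$x$, are local
coordinates at generic points of~$\E^r$. Let $M$ be the $K$-space with basis $\delta y^A$, and let
$M_2$ be the direct sum of $M\otimes_KM$ and the $K$-space with basis $\delta^2y^A$. The \emph{first
and second variations} of $f\in K$ are
\[
\delta f=f_A\,\delta y^A,\qquad \delta^2f=f_A\,\delta^2y^A+f_{AB}\,\delta y^A\otimes\delta y^B,
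\]
where subscripts denote partial derivatives. The Leibniz rule and the formulas
$D_i\delta y^A=\delta D_iy^A$, $D_i\delta^2y^A=\delta^2D_iy^A$ make $M$ and $M_2$ into $\D$-modules.
By the chain rule, $\delta$ and $\delta^2$ commute with the~$D_i$ and
\[
\delta^2(ff')=f\,\delta^2f'+f'\,\delta^2f+\delta f\otimes\delta f'+\delta f'\otimes\delta f.
\]
Thus any differential identity over~$K$ can be varied twice. There is an exact sequence
\begin{equation}\label{EqSequence}
0\to M\otimes_KM\to M_2\to M\to0,\qquad \delta^2f\mapsto\delta f.
\end{equation}

Put $h=\delta g$. Then $M=\D^{10}/I$, where $I$ consists of the scalar-valued operators~$C$ on
symmetric tensors with $Ch=0$. We give $M$ the quotient filtration. Let $\K X=\Lie_Xg$ be the
Killing operator. Condition~(c) says that $C\K=0$ for all $C\in I$. The variations
of~\eqref{EqEinstein} are
\begin{equation}\label{EqVariations}
Lh=0,\qquad L\,\delta^2g=W,\qquad L=\Delta-\K\beta.
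\end{equation}
Here $(\beta h)_j=\nabla^ih_{ij}-\frac12\nabla_j\tr h$, the operator $\Delta$ equals
$\nabla^i\nabla_i$ up to a term of order zero, and $L\K=0$. The symbols of $\K$, $\beta$ and
$\beta\K$ are $X\mapsto\xi\odot X$, $\beta_\xi e=e\xi-\frac12(\tr e)\xi$ and $\sigma$, respectively.
The tensor~$W$ has values in $M\otimes_KM$ and total order at most two. It is the polarization of
the quadratic part of $2\Ric(g+h)$, which is~\cite[\S35.13]{MTW}
\begin{gather*}
\tfrac12h_{kl;i}h^{kl}{}_{;j}+h^{kl}(h_{kl;ij}+h_{ij;kl}-h_{ki;jl}-h_{kj;il})
+h_j{}^{k;l}(h_{ki;l}-h_{li;k})\\
\qquad{}-(\beta h)^k(h_{ki;j}+h_{kj;i}-h_{ij;k}).
\end{gather*}
Let $w=w(\xi_1,e_1;\xi_2,e_2)$ be the symbol of~$W$. If $\beta_{\xi_1}e_1=\beta_{\xi_2}e_2=0$ and
$p\cdot\xi_1=-p\cdot\xi_2=\lambda$, then
\begin{equation}\label{EqSource}
\begin{split}
w(p,p)={}&\lambda^2\,e_1{:}e_2+2\lambda\,(e_1\xi_2\cdot e_2p-e_2\xi_1\cdot e_1p)
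+2(\xi_1\cdot\xi_2)\,e_1p\cdot e_2p\\
&+e_1(\xi_2,\xi_2)\,e_2(p,p)+e_2(\xi_1,\xi_1)\,e_1(p,p)-2e_1(\xi_2,p)\,e_2(\xi_1,p).
\end{split}
\end{equation}

\section{Characteristic varieties of classes}\label{SecChar}

Filtrations of $\D$-modules are increasing, exhaustive and indexed by~$\mathbb Z$. If an element~$z$
is known to have order at most~$l$, then $\bar z$ denotes its symbol in degree~$l$, which may be
zero. As $K$ is a field, $\gr(U\otimes_KU)=\gr U\otimes_K\gr U$. This is a module over
$K[\xi_1,\xi_2]$, on which symbols of operators act through $\eta=\xi_1+\xi_2$. We need the
following form of algebraic microlocalization, cf.~\cite{Li}.

\begin{lemma}\label{LemmaLocalization}
If a homogeneous polynomial $s\ne0$ vanishes on the characteristic variety of a finitely generated
$\D$-module, then each element of the module is annihilated by an operator whose symbol is a power
of~$s$. For any multiplicative set~$S$ of nonzero homogeneous polynomials, the operators with
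symbols in~$S$ form a left Ore set. The localization $U\mapsto U_S$ is exact, and for a filtered
module~$U$ it has a natural filtration with $\gr U_S=S^{-1}\gr U$.
\end{lemma}

\begin{proof}
The polynomial $s$ vanishes on the characteristic variety of each cyclic submodule, so the first
claim follows from the Nullstellensatz. Applied to $\D/\D A$, it gives the Ore condition. Declare
$A^{-1}z$ to have order at most~$l$ if $z$ has order at most $l+\ord A$, and assign to it the symbol
$\bar z/\bar A$. Passing to common denominators shows that this is well defined and compatible with
the action of~$\D$. The symbol vanishes exactly when $\bar B\bar z=0$ for some $\bar B\in S$, and
then $A^{-1}z=(BA)^{-1}Bz$ has order less than~$l$.
\end{proof}

For $\xi\in K^4\setminus\{0\}$ define the \emph{polarization space}
\[
P_\xi=\{e\in S^2K^4\mid c(\xi){:}e=0\ \text{for all}\ c\in\gr I\}.
\]
It contains the space $\xi\odot K^4$ of \emph{pure gauge} tensors. Put
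$\mathcal G=\{C\in\D^{10}\mid C\K=0\}$. The characteristic variety $Z\subset K^4$ of the module
$\mathcal G/I$ will be called the \emph{characteristic variety of the class}.

\begin{lemma}\label{LemmaChar}
The dimension of the part of order at most~$r$ of $\mathcal G/I$ differs from $N(r)$ by at most
four. In particular, $\dim Z=d$ if $d\geqslant1$. The fibre of $\gr(\mathcal G/I)$ at $\xi\ne0$ is
dual to $P_\xi/(\xi\odot K^4)$, so $\xi\in Z$ if and only if $P_\xi$ contains a tensor which is not
pure gauge.
\end{lemma}

\begin{proof}
The dimension in question is the codimension of the space of $r$-jets of the tensors $\K X$ in the
vertical tangent space of~$\E^r$. The number $N(r)$ is the same codimension, with $X$ required to
vanish at the base point. This proves the first claim.

Consider the maps $\kappa_r\colon\D^{10}_r\to\D^4_{r+1}$, $C\mapsto C\K$, where subscripts bound the
order. Their symbol maps are surjective for $r\geqslant1$, because Killing fields of flat space have
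degree at most one. Let $\Gamma=\bigoplus\Gamma_r$ be the kernel of the symbol map. The snake lemma
gives exact sequences
\[
0\to\gr_r\mathcal G\to\Gamma_r\to\operatorname{coker}\kappa_{r-1}\to\operatorname{coker}\kappa_r\to0.
\]
The dimensions of the cokernels stabilize, so $\gr(\mathcal G/I)=\Gamma/\gr I$ in high degrees.
Away from the origin, $\Gamma$ is the vector bundle annihilating $\xi\odot K^4$. This gives the
fibres.
\end{proof}

The symbol of $L$ is $e\mapsto\sigma e-\xi\odot\beta_\xi e$. Hence $Z$ lies in the null cone
$\Sigma=\{\sigma=0\}$, and for null~$\xi$ the space $P_\xi/(\xi\odot K^4)$ lies in the
two-dimensional space $H_\xi=\ker\beta_\xi/(\xi\odot K^4)$. We also use Gabber's
theorem~\cite{Gabber}: \emph{the ideal of each irreducible component of the characteristic variety
of a finitely generated $\D$-module is closed under the Poisson bracket.}

All these objects are invariant under the automorphisms of~$K$ over~$K_0$. We fix one which sends
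$i$ to~$-i$ and call it \emph{conjugation}. Since $\sqrt{-\det g}\in K_0$, conjugation changes the
sign of $\sqrt{\det g}$. It therefore interchanges the two families of totally null planes, which
are the two rulings of the projective quadric of~$\Sigma$.

\section{Resonant characteristic covectors}\label{SecResonance}

Let $\Xi$ be the union of the origin and of those associated varieties of $\gr M$ which are
contained in a totally null plane. Thus $\Xi$ lies in finitely many totally null planes.

\begin{lemma}\label{LemmaResonance}
Let $\xi_1,\xi_2\in\Sigma\setminus\Xi$ be such that $\xi_1+\xi_2$ is null and nonzero. If
$e_1\in P_{\xi_1}$ and $e_2\in P_{\xi_2}$, then $w(\xi_1,e_1;\xi_2,e_2)\in P_{\xi_1+\xi_2}$.
\end{lemma}

\begin{proof}
Take $C\in I$ of order~$l$ with symbol~$c$. Lemma~\ref{LemmaLocalization}, applied to
$\D^{10}/\D^{10}\Delta$, gives a relation $AC=B\Delta$ with $\bar A=\sigma^j$ and
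$\bar B=\sigma^{j-1}c$ for some $j\geqslant1$. Then $B\K\,\beta\K=B\Delta\K=AC\K=0$. Since $\beta\K$
has symbol~$\sigma$, it follows that $B\K=0$, and so $AC=BL$. The element $z=C\delta^2g$ lies in
$M\otimes_KM$ by~\eqref{EqSequence}, and~\eqref{EqVariations} gives $Az=BW$.

Choose a homogeneous polynomial which vanishes on~$\Xi$ and at neither of the two given covectors.
Let $U$ be the localization of~$M$ at its powers. We claim that $\sigma(\eta)$ is not a zero divisor
on $\gr U\otimes_K\gr U$. Since $K$ is algebraically closed, the associated varieties of this module
are the products $Z_1\times Z_2$ of associated varieties of $\gr U$~\cite[4.2.2]{EGA}. If
$\sigma(\eta)$ vanishes on such a product, the irreducible cones $Z_1$ and $Z_2$ are null and
mutually orthogonal. One of them then spans at most two dimensions and hence lies in a totally null
plane. Such varieties were removed by the localization, which proves the claim.

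It follows from $Az=BW$ that the image of~$z$ in $U\otimes_KU$ has order at most~$l$ and that
$\sigma(\eta)\bar z=c(\eta){:}\bar W$. Each pair $(\xi_i,e_i)$ defines an evaluation map
$\gr U\to K$. The tensor product of these maps sends the last equality to $0=c(\xi_1+\xi_2){:}w$.
\end{proof}

We now compute~$w$. Let $\Pi$ be a totally null plane with an area form $[\,\cdot\,,\cdot\,]$, let
$\xi\in\Pi\setminus\{0\}$ and let $e\in\ker\beta_\xi$. There is a null vector~$p$, unique
modulo~$\xi$, with $p\cdot\zeta=[\zeta,\xi]$ for $\zeta\in\Pi$. Define $e^\pm\in K$ by
\[
e(\zeta,\zeta)=e^+[\zeta,\xi]^2\quad(\zeta\in\Pi),\qquad e^-=e(p,p).
\]
These are coordinates on~$H_\xi$. The equations $e^+=0$ and $e^-=0$ say that $e$ vanishes on~$\Pi$
and on the other totally null plane through~$\xi$, respectively.

Let $\xi_1,\xi_2\in\Pi$ with $[\xi_1,\xi_2]=1$, and choose $n_1$, $n_2$ with
$\xi_i\cdot n_j=\delta_{ij}$ and $n_i\cdot n_j=0$. Modulo pure gauge, polarizations at $\xi_1$ and
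$\xi_2$ have the form
\[
e_1=e_1^+\,n_2\otimes n_2+e_1^-\,\xi_2\otimes\xi_2,\qquad
e_2=e_2^+\,n_1\otimes n_1+e_2^-\,\xi_1\otimes\xi_1.
\]
We apply~\eqref{EqSource} to $w=w(s_1\xi_1,e_1;s_2\xi_2,e_2)$, where $s_1s_2\ne0$, first with
$p=\xi_1$ and then with $p=s_2n_1-s_1n_2$. The coordinates of~$w$ at $s_1\xi_1+s_2\xi_2$ are found
to be
\begin{equation}\label{EqAmplitude}
w^+=e_1^+e_2^+,\qquad w^-=s_1^4\,e_1^-e_2^++s_2^4\,e_1^+e_2^-.
\end{equation}

\begin{proposition}\label{PropThree}
A proper class has functional dimension at most two.
\end{proposition}

\begin{proof}
Suppose that $d>2$, so that $Z=\Sigma$. Assume first that $P_\xi/(\xi\odot K^4)$ is a line for
generic $\xi\in\Sigma$. By conjugation, both coordinates $e^\pm$ are then generically nonzero on
this line. On a generic totally null plane, $\phi(\xi)=e^-/e^+$ is thus a nonzero rational function.
Rescaling the area form only multiplies $\phi$ by a constant. Hence Lemma~\ref{LemmaResonance}
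and~\eqref{EqAmplitude} give
\[
\phi(s_1\xi_1+s_2\xi_2)=s_1^4\phi(\xi_1)+s_2^4\phi(\xi_2)
\]
for generic $\xi_1$, $\xi_2$, $s_1$, $s_2$. Differentiation at $s_2=0$ shows that $d\phi=0$. This is
impossible for a nonzero homogeneous function of degree four.

Therefore each homogeneous $c\in\gr I$ annihilates $\ker\beta_\xi$ at generic points, and hence at
all points, of $\Sigma\setminus\{0\}$. There we have $c{:}e=Y\cdot\beta_\xi e$ with a regular vector
function~$Y$. Since the cone $\Sigma$ is normal, $Y$ extends to a polynomial. Thus
$c{:}e=Y\cdot\beta_\xi e+\sigma\,c'{:}e$ for a polynomial~$c'$. Substituting $e=\xi\odot X$ gives
$Y\cdot X=-c'{:}(\xi\odot X)$, and so $c{:}e=c'{:}(\sigma e-\xi\odot\beta_\xi e)$. By induction on the
order, $I_r=\D^{10}_{r-2}L$. Hence $\E^r$ and $\mathrm{Ein}^r$ have the same dimension for every~$r$,
and $\E$ is not proper.
\end{proof}

\begin{proposition}\label{PropTwo}
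If $d=2$, then either $Z$ contains a totally null plane, or its only two-dimensional component is
the cone $\mathcal C=\{\sigma=0,\ k\cdot\xi=0\}$ for some non-null vector $k\in K_0^4$.
\end{proposition}

\begin{proof}
Suppose that $Z$ contains no totally null plane. Its two-dimensional components then define a
reduced curve without lines on the projective quadric. By conjugation, this curve has bidegree
$(j,j)$. It meets~$\Xi$ in finitely many points. At each point of the curve there is a polarization
with $(e^+,e^-)\ne(0,0)$. We can therefore choose one ruling so that, with $\Pi$ taken from it,
there is a polarization with $e^+\ne0$ at infinitely many points.

For all but finitely many of these points~$\xi_1$, the line~$\Pi$ through~$\xi_1$ meets the curve in
$j$ distinct points, none of which is in~$\Xi$. If $j\geqslant2$, take a second such point~$\xi_2$,
and polarizations with $e_1^+\ne0$ and $(e_2^+,e_2^-)\ne(0,0)$. By~\eqref{EqAmplitude}, $w$ is not
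pure gauge for any $s_1s_2\ne0$. Lemma~\ref{LemmaResonance} then gives $\Pi\subset Z$, a
contradiction. Hence $j=1$, and the curve is a smooth plane section. Its plane is invariant under
all automorphisms of~$K$ over~$K_0$ and so is defined over~$K_0$.
\end{proof}

\section{Shear-free congruences in Einstein spaces}\label{SecShear}

In this section $g$ is an analytic Lorentzian solution of~\eqref{EqEinstein}. Consider a real
analytic non-null congruence of curves. To treat the spacelike and timelike cases together, we
normalize its tangent field by $u\cdot u=1$, so that $u$ is real or purely imaginary. We define the
vector product and the Hodge star on~$u^\perp$ by contracting $u$ with the imaginary volume form
$\sqrt{\det g}\,d^4x$. The usual identities of Euclidean vector algebra then hold on~$u^\perp$.
Suppose that the congruence is \emph{shear-free}, i.e.,
\[
\nabla_uu=a,\qquad \nabla_Xu=\rho X+\omega\times X\quad(X\perp u).
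\]
The acceleration~$a$ is real and the twist~$\omega$ is purely imaginary. We regard both as
one-forms. We write $\Lie=\Lie_u$ and $\dot f=uf$, and denote by $\grad$, $\curl$ and $\dv$ the
derivatives projected to~$u^\perp$.

For a one-form $\vartheta\perp u$ we have $d\vartheta=u\wedge\Lie\vartheta+*\curl\vartheta$ and
$\Lie(*\vartheta)=*(\Lie+\rho)\vartheta$. Moreover, $du=u\wedge a+2{*\omega}$. The identity $d^2=0$,
applied to $f$, $\vartheta$ and $u$, gives
\begin{gather}
\curl\grad f=-2\dot f\omega,\qquad
(\Lie+\rho)\curl\vartheta=\curl\Lie\vartheta-a\times\Lie\vartheta,\label{EqCommutators}\\
\dv\omega=-a\cdot\omega,\qquad \curl a=2(\Lie+\rho)\omega.\label{EqKinematics}
\end{gather}
The part of $\nabla^j\nabla_iu_j-\nabla_i\nabla^ju_j=\Lambda u_i$ orthogonal to~$u$ is
\begin{equation}\label{EqMomentum}
\curl\omega=2a\times\omega+2\grad\rho.
\end{equation}
Let $\Box$ be the scalar wave operator, and put
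\[
V=\Lie a-\grad\rho+\rho a.
\]

\begin{lemma}\label{LemmaBox}
If $\dot f=0$, then $u(\Box f)=-2\rho\,\Box f-V\cdot\nabla f$.
\end{lemma}

\begin{proof}
For $\ell=\nabla f$ we have $\Lie\,df=0$, and hence
\begin{equation}\label{EqBracket}
[u,\ell]=(\Lie g^{-1})\,df=-2\rho\,\ell-(a\cdot\ell)\,u.
\end{equation}
Substitute this into $u(\nabla\cdot\ell)=\nabla\cdot[u,\ell]+\ell(\nabla\cdot u)$, and use
$\nabla\cdot u=3\rho$ and $u(a\cdot\ell)=(\Lie a-2\rho a)\cdot\ell$.
\end{proof}

The congruence is formed by the fibres of a harmonic morphism when $a+\rho u$ is closed, and $V$ is
the contraction of $d(a+\rho u)$ with~$u$. The next statement is thus a Lorentzian relative of the
results of~\cite{Pantilie,PantilieWood}, under a weaker hypothesis. As in those papers, we
differentiate the transverse Einstein equations along the fibres.

\begin{proposition}\label{PropHomothety}
If $g$ is of Petrov type~I and $V=0$, then the congruence is locally generated by a homothetic
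vector field, which is a Killing field if $\Lambda\ne0$.
\end{proposition}

\begin{proof}
We first show that, near a generic point, there is a function~$\mu$ with
\begin{equation}\label{EqMu}
\Lie a=\mu\omega,\qquad \Lie\omega=\mu a,\qquad \grad\rho=\rho a+\mu\omega.
\end{equation}
Since the shear vanishes, the conformal structure of~$u^\perp$ descends to the local space of
curves. Solving the eikonal equation there, we obtain complex functions~$f$ with $\dot f=0$ whose
gradient~$\ell$ is null and has any prescribed null value in~$u^\perp$ at a given point. Let
$\theta=\Box f$, and let $\varepsilon$ be a unit vector orthogonal to $u$ and~$\ell$. The Hessian~$H$
of~$f$ annihilates~$\ell$. On $\ell^\perp/\ell$ it satisfies
\[
H(u,u)=-a\cdot\ell,\qquad H(\varepsilon,\varepsilon)=\theta+a\cdot\ell,\qquad
H(u,\varepsilon)^2=-(\omega\cdot\ell)^2,
\]
the last equality because $\varepsilon\times\ell=\pm i\ell$. The identity
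$\ell\theta+H{:}H+\Ric(\ell,\ell)=0$ becomes
\[
\ell\theta+\theta^2+2\theta\,a\cdot\ell+2(a\cdot\ell)^2-2(\omega\cdot\ell)^2=0.
\]
Apply $u+4\rho$, using $\dot\theta=-2\rho\theta$ and~\eqref{EqBracket}. The terms containing~$\theta$
add up to $2\theta\,V\cdot\ell=0$. Thus $u+4\rho$ annihilates the product of $(a+\omega)\cdot\ell$ and
$(a-\omega)\cdot\ell$. Along a curve of the congruence these two factors are linear forms on the
fixed conic of null directions~$df$, and their product changes only by a scalar factor. The forms
$a\pm\omega$ are complex conjugate. If they are nonzero, the zeros of each on the conic are therefore
constant along the curve, and $\Lie(a\pm\omega)=\pm\mu(a\pm\omega)$ for some~$\mu$. If they vanish
identically, we take $\mu=0$. Together with $V=0$, this proves~\eqref{EqMu}.

Suppose that $\mu\ne0$ on an open set. There we may assume $a\pm\omega\ne0$ and, by~\eqref{EqMu},
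also $\omega\ne0$ and $\rho\ne0$. Put $\nu=\dot\rho+\rho^2$. We have $\curl a=2\mu a+2\rho\omega$, so
\eqref{EqCommutators} with $f=\rho$ and with $\vartheta=a$ gives
\begin{equation}\label{EqTwoCurls}
\curl(\mu\omega)-\mu\,a\times\omega=-2\rho\mu\,a-2\nu\,\omega
=2(\dot\mu+2\rho\mu)\,a+2(\mu^2+\nu)\,\omega.
\end{equation}

Let $a$ and $\omega$ be linearly independent. Then $\dot\mu=-3\rho\mu$ and $\nu=-\mu^2/2$. The scalar
product of the first equality in~\eqref{EqTwoCurls} with~$\omega$, together with~\eqref{EqMomentum},
yields
\begin{equation}\label{EqAlgebraic}
4\rho\,a\cdot\omega+\mu\,\omega\cdot\omega=0.
\end{equation}
By~\eqref{EqMu}, the operator $u+2\rho$ sends $a\cdot\omega$ to $\mu(a\cdot a+\omega\cdot\omega)$, and
sends both $a\cdot a$ and $\omega\cdot\omega$ to $2\mu\,a\cdot\omega$. Applying it
to~\eqref{EqAlgebraic} gives $2\rho\mu(\omega\cdot\omega+2a\cdot a)=0$. Applying it to
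$\omega\cdot\omega+2a\cdot a=0$ gives $a\cdot\omega=0$. All three scalar products thus vanish. This is
impossible, since $u^\perp$ contains no totally null plane.

Hence $a=\varkappa\omega$ with $\varkappa^2\ne1$. By~\eqref{EqMomentum},
$\curl\omega=2(\rho\varkappa+\mu)\omega$, and the formula for $\curl a$ becomes
$\grad\varkappa\times\omega=2\rho(1-\varkappa^2)\omega$. So $\omega$ is null. Now
$d\omega=\mu\varkappa\,u\wedge\omega+2(\rho\varkappa+\mu){*\omega}$ has zero contraction
with~$\omega$, so $\nabla_\omega\omega=0$. Let $\varepsilon$ be a unit vector orthogonal to $u$
and~$\omega$. The quantities $u\cdot\nabla_u\omega$, $u\cdot\nabla_\varepsilon\omega$,
$d\omega(u,\varepsilon)$ and $\nabla\cdot\omega=-2a\cdot\omega$ all vanish. Therefore $\nabla\omega$
vanishes on $\omega^\perp/\omega$, and the real null field $i\omega$ is geodesic and shear-free. By
the Goldberg--Sachs theorem~\cite{GoldbergSachs,Stephani}, an Einstein metric with such a field is
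algebraically special. This contradicts the hypothesis.

Thus $\mu=0$. By analyticity, $\Lie a=\Lie\omega=0$ and $\grad\rho=\rho a$ everywhere, and so
\[
d(a-\rho u)=u\wedge(\Lie a+\grad\rho-\rho a)+2{*\Lie\omega}=0.
\]
Choose a real function $f>0$ with $d\ln f=\rho u-a$. Then $\Lie_{fu}g=2\psi g$, where $\psi=f\rho$
and $d\psi=f\nu u$. We finish by Brinkmann's argument~\cite{Brinkmann}. The Lie derivative
of~\eqref{EqEinstein} along~$fu$ gives $\nabla\nabla\psi=-\frac13\Lambda\psi g$. By the Ricci
identity, the Weyl tensor annihilates $\nabla\psi$. In four dimensions a nonzero Weyl tensor cannot
annihilate a non-null vector. Hence $\psi$ is constant and $\Lambda\psi=0$. One of the fields $fu$
and $ifu$ is real and has the required properties.
\end{proof}

\section{Classes with a characteristic conic}\label{SecConic}

Suppose that the cone $\mathcal C=\{\sigma=\tau=0\}$ is an irreducible component of~$Z$, where
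$\tau=k\cdot\xi$ and $k\in K_0^4$ is non-null. We may assume that $k^1=1$. By Gabber's theorem,
$\{\tau,\sigma\}\in(\sigma,\tau)$, i.e.,
\begin{equation}\label{EqShearFree}
\Lie_kg^{-1}=\alpha g^{-1}+k\odot Y
\end{equation}
for some $\alpha\in K$ and $Y\in K^4$. This says that $u=k/\sqrt{k\cdot k}$ is shear-free, so $\rho$,
$a$, $\omega$ and~$V$ are defined over~$K$. Our aim is to prove that $V=0$. We obtain this by varying
\eqref{EqShearFree} twice, after fixing a gauge for each variation.

Choose a nonzero $n\in K_0^4$ orthogonal to~$k$. For a symmetric tensor~$e$, let $e_0$ be the
trace-free part of its restriction to~$k^\perp$, and put $\gamma e=(e_0n,\,e(k,n))$. These are four
linear forms defined over~$K_0$. If $\xi\in\mathcal C$ and $\xi\cdot n\ne0$, then $\gamma$ is
bijective on $\xi\odot K^4$. Indeed, let $\gamma(\xi\odot X)=0$. Then $X\perp k$ and
$(\xi\cdot n)X+(X\cdot n)\xi=\frac23(\xi\cdot X)n$. Scalar multiplication by~$\xi$ and then by~$n$
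gives $\xi\cdot X=0$ and $X\cdot n=0$, whence $X=0$. It follows that $\ker\gamma\cap\ker\beta_\xi$ is
two-dimensional. It therefore consists of the tensors
\begin{equation}\label{EqPolarization}
e(v,b)=v\,(2u\otimes u-g)+b\,u\odot B,\qquad B=\frac{\xi\times n}{\xi\cdot n}.
\end{equation}
Note that $\xi\times B=\xi$ and $B\cdot B=-1$.

Let $S$ be the set of homogeneous polynomials not vanishing identically on~$\mathcal C$. Put
\[
R=S^{-1}K[\xi],\qquad F=R/(\sigma,\tau),\qquad M'=(M/\D^4\gamma h)_S,\qquad G=\gr M'.
\]
Nonzero homogeneous elements of~$F$ are invertible, so all graded $F$-modules are free. Elements of
$\gr I$ annihilate pure gauge tensors and nonzero elements of $K[\xi]^4\gamma$ do not. Hence
$\gr(I+\D^4\gamma)=\gr I\oplus K[\xi]^4\gamma$. The proof of Lemma~\ref{LemmaChar} now shows that
$G\cong S^{-1}\gr(\mathcal G/I)$. Thus $G$ is nonzero and is annihilated by a power of~$\tau$. It is
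generated by the components of~$\bar h$. Applying $\gamma$ to
$\sigma\bar h=\xi\odot\beta_\xi\bar h$, we get
\[
\gamma\bar h=0,\qquad\beta_\xi\bar h=0,\qquad\sigma G=0.
\]
In particular, $\bar h$ has the form~\eqref{EqPolarization} modulo~$\tau G$.

Let $m$ be the least integer with $\tau^mG=0$. Then $G'=\tau^{m-1}G$ is a nonzero $F$-module, and
$\tau^{m-1}\bar h=e(v,b)$ with elements $v$, $b$ generating~$G'$. Conjugation acts on~$G$, fixes
$\bar h$ and $u\otimes u$, and changes the sign of $u\odot B$. It therefore interchanges $v+b$ and
$v-b$, so both are nonzero. Consequently,
\[
q=v\otimes v-b\otimes b\ne0\quad\text{in }G'\otimes_KG',\qquad
q_0=v^2-b^2\ne0\quad\text{in }\mathrm{Sym}^2_FG'.
\]

We turn to second variations. Let $S'$ be the set of homogeneous polynomials not divisible
by~$\tau$, and let $T=(M'\otimes_KM')_{S'}$. Pushing~\eqref{EqSequence} out along
$M\otimes_KM\to M'\otimes_KM'$ and localizing, we obtain an extension of $M_{S'}$ by~$T$. The module
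$M_{S'}$ is free over $\D_{S'}$, with the components of~$\beta h$ as a basis. They generate it by
Lemma~\ref{LemmaLocalization}, since $\Delta h=\K\beta h$ and $\sigma\in S'$. They are independent
because $A\beta\in I$ implies $A\beta\K=0$ and hence $A=0$. The quotient of the extension by the
components of $\beta\delta^2g$ is thus isomorphic to~$T$.

From now on first variations take values in~$M'$, second variations take values in~$T$, and
$\beta\delta^2g=0$. Subscripts 1 and~2 refer to the two tensor factors. By~\eqref{EqVariations},
$\Delta\delta^2g=W$. Hence $\delta^2(g^{-1})$ has order at most zero, with symbol
\begin{equation}\label{EqChi}
\chi=-\bar W/\sigma(\eta)+\bar h_1\bar h_2+\bar h_2\bar h_1,
\end{equation}
where juxtaposition denotes the matrix product.

On triples $(X,\alpha',Y')$ with $X^1=0$ define the operator
\[
\Psi(X,\alpha',Y')=-\Lie_Xg^{-1}+X\odot Y+\alpha'g^{-1}+k\odot Y'.
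\]
The variations of~\eqref{EqShearFree} are
\begin{gather}
(\Lie_k-\alpha)\,\delta(g^{-1})=\Psi(\delta k,\delta\alpha,\delta Y),\label{EqFirst}\\
\begin{split}
(\Lie_k-\alpha)\,\delta^2(g^{-1})={}&\Psi(\delta^2k,\delta^2\alpha,\delta^2Y)\\
&+\sum_{\{i,j\}=\{1,2\}}\bigl(\delta_i\alpha\,\delta_j(g^{-1})+\delta_ik\odot\delta_jY
-\Lie_{\delta_ik}\,\delta_j(g^{-1})\bigr).
\end{split}\label{EqSecond}
\end{gather}
Define the order of a triple as $\max(\ord X+1,\ord\alpha',\ord Y')$. The symbol of~$\Psi$ is then
\[
\Psi_\xi(X,\alpha',Y')=\xi\odot X+\alpha'g^{-1}+k\odot Y'.
\]
It is injective for nonzero $\xi\perp k$. Indeed, if the right-hand side vanishes, then
$(\xi\cdot p)(X\cdot p)=0$ for all $p\in\mathcal C$. So $X$ is parallel to~$k$ and hence zero, and
then $\alpha'=0$ and $Y'=0$. Thus $\Psi_\xi$ has a left inverse over~$R$, and $\Psi_\eta$ has one over
$S'^{-1}K[\eta]$. In particular, $\Psi$ preserves the order of triples with values in $M'$ or in~$T$.

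Let $\Omega$ be the algebraic closure of the field of fractions of the domain $F\otimes_KF$. The sums
of two points of~$\mathcal C$ are dense in~$k^\perp$. Hence the submodule
$(\tau_1\tau_2)^{m-1}\gr T=S'^{-1}(G'\otimes_KG')$ embeds in the $\Omega$-space obtained from
$G'\otimes_KG'$ by extension of scalars. For tensors with values in this space, or in~$\Omega$, the
sign~$\equiv$ denotes congruence modulo the image of~$\Psi_\eta$.

\begin{lemma}\label{LemmaBackReaction}
Let $\Theta=\xi_1\odot\xi_2/(\xi_1\cdot\xi_2)$. Then $\Theta\not\equiv0$ and
$(\tau_1\tau_2)^{m-1}\chi\equiv\frac12q\,\Theta$.
\end{lemma}

\begin{proof}
Over $\Omega$ the covector~$\eta$ is non-null and orthogonal to~$k$. There are two null
directions~$p$ orthogonal to both $k$ and~$\eta$. The image of $\Psi_\eta$ has dimension eight, so it
consists exactly of the tensors vanishing on these two directions. For such a~$p$ we have
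$\lambda=p\cdot\xi_1\ne0$ and $\Theta(p,p)=-2\lambda^2/(\xi_1\cdot\xi_2)\ne0$.

Let $e_i=e(v_i,b_i)$ and $B_i=b_iB(\xi_i)$. Then $e_1{:}e_2=4v_1v_2+2B_1\cdot B_2$, and
$e_i\zeta=-v_i\zeta+(B_i\cdot\zeta)u$ for $\zeta\perp u$. Formula~\eqref{EqSource} gives
\[
w(p,p)=2\lambda^2v_1v_2-2E_1\cdot E_2+4(\xi_1\cdot\xi_2)(B_1\cdot p)(B_2\cdot p),
\]
where $E_i=(B_i\cdot p)\xi_i-(\xi_i\cdot p)B_i=b_i\,p\times\xi_i$. Hence
$E_1\cdot E_2=\lambda^2b_1b_2$. In~\eqref{EqChi} we have $\sigma(\eta)=2\xi_1\cdot\xi_2$, and the last
two terms contribute $2(B_1\cdot p)(B_2\cdot p)$. The value of $(\tau_1\tau_2)^{m-1}\chi$ on~$p$ is
therefore $-\lambda^2q/(\xi_1\cdot\xi_2)$, as required.
\end{proof}

\begin{lemma}\label{LemmaReduced}
We have $m=1$, i.e., $\tau G=0$.
\end{lemma}

\begin{proof}
Suppose that $m\geqslant2$. By~\eqref{EqFirst}, the triple $(\delta k,\delta\alpha,\delta Y)$ has
order at most one, and $\Psi_\xi$ maps its symbol to $-\tau\bar h$. By~\eqref{EqPolarization},
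$\bar h$ is of the form $\Psi_\xi(0,\alpha',Y')$ modulo~$\tau G$. Applying a left inverse
of~$\Psi_\xi$, we find that $\overline{\delta k}$ has components in $\tau^2G$, while
$\overline{\delta\alpha}$ and $\overline{\delta Y}$ have components in~$\tau G$.

The left-hand side and the sum in~\eqref{EqSecond} have order at most one. Hence so does the triple
of second variations. Take symbols of degree one in~\eqref{EqSecond} and multiply by
$\tau_1^{m-2}\tau_2^{m-1}$. On the left, $(\tau_1+\tau_2)\chi$ becomes $(\tau_1\tau_2)^{m-1}\chi$. In
the sum, all terms containing $\delta_1k$, $\delta_2k$ or $\delta_2\alpha$ are annihilated. The
remaining term is a scalar multiple of $\tau_2^{m-1}\bar h_2$ and lies in the image of~$\Psi_\eta$.
Thus $(\tau_1\tau_2)^{m-1}\chi$ is the image under~$\Psi_\eta$ of a triple. Applying a left inverse
shows that this triple has components in $(\tau_1\tau_2)^{m-1}\gr T$. Hence
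$(\tau_1\tau_2)^{m-1}\chi\equiv0$, which contradicts Lemma~\ref{LemmaBackReaction} since $q\ne0$.
\end{proof}

Thus $G=G'$ is a free $F$-module of rank one or two, and $\bar h=e(v,b)$. An operator~$A$ of
order~$j$ with $\bar A\in(\sigma,\tau)$ raises orders in~$M'$ by at most $j-1$. It induces a
map~$\hat A$ of degree $j-1$ on~$G$, and
\begin{equation}\label{EqLeibniz}
\hat A(fz)=f\hat Az+\{\bar A,f\}z,\qquad f\in F,\quad z\in G.
\end{equation}
The bracket is defined on~$F$ because the ideal $(\sigma,\tau)$ is closed under it. In particular,
$D_k=k^iD_i$ preserves the filtrations of $M'$ and~$T$. So $\hat D_k$ acts on~$G$, on $\gr T$ and on
the $\Omega$-space introduced above, and $\Lie_k$ acts on tensors with values in them.
By~\eqref{EqLeibniz}, $\Lie_k$ annihilates the covectors $\xi$, $\xi_1$ and~$\xi_2$.

\begin{lemma}\label{LemmaInvariant}
We have $\hat D_kq=0$.
\end{lemma}

\begin{proof}
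The left-hand side of~\eqref{EqFirst} now has order at most zero. Its symbol is
$-(\Lie_k-\alpha)\bar h$, where $\bar h$ is taken with upper indices. By~\eqref{EqShearFree}, $\Lie_k$
preserves the set of tensors of the form $\Psi_\xi(0,\alpha',Y')$, and this set contains~$\bar h$.
Hence $\delta\alpha$ and $\delta Y$ have order at most zero, and $\delta k$ has order at most~$-2$.

It follows that all terms of~\eqref{EqSecond} have order at most zero. Those containing $\delta_ik$
have negative order, and the symbols of the other terms on the right lie in the image
of~$\Psi_\eta$. Therefore $(\Lie_k-\alpha)\chi\equiv0$.

By~\eqref{EqShearFree}, $\Lie_k(g^{-1}\xi_i)$ equals $\alpha g^{-1}\xi_i$ modulo~$k$, and
$\Lie_k(\xi_1\cdot\xi_2)=\alpha\,\xi_1\cdot\xi_2$. So $\Lie_k$ preserves the image of~$\Psi_\eta$, and
$(\Lie_k-\alpha)\Theta\equiv0$. Lemma~\ref{LemmaBackReaction} now gives
$(\hat D_kq)\,\Theta\equiv0$, and hence $\hat D_kq=0$.
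\end{proof}

\begin{proposition}\label{PropV}
If $\mathcal C$ is an irreducible component of~$Z$, then $V=0$.
\end{proposition}

\begin{proof}
By~\eqref{EqLeibniz}, $\hat D_u$ and $\hat\Box$ extend to derivations of $\mathrm{Sym}_FG$.
Lemma~\ref{LemmaInvariant} implies that $\hat D_uq_0=0$. We claim that also $\hat\Box q_0=0$.

Put $\langle e,e'\rangle=e{:}e'-\frac12\tr e\,\tr e'$. Then $\langle\bar h,\bar h\rangle=2q_0$
by~\eqref{EqPolarization}. Since $\beta_\xi\bar h=0$, the vector $\beta h$ has order at most zero. Let
$X$ be its symbol. Write $\Delta h=\K\beta h$ in an orthonormal frame over~$K$ and take symbols of
degree one. This gives
\[
\hat\Box\bar h=\xi\odot X+Q\bar h,
\]
where $\hat\Box$ acts on the frame components and $Q$ is an infinitesimal rotation, linear in~$\xi$,
formed from the connection coefficients. In this frame the form $\langle\,\cdot\,,\cdot\,\rangle$ has
constant coefficients and is invariant under rotations. Moreover,
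$\langle\bar h,\xi\odot X\rangle=2X\cdot\beta_\xi\bar h=0$. This proves the claim.

The computation in Lemma~\ref{LemmaBox} is formal and linear in~$f$, so it applies to the generator
of $\D/\D D_u$. It shows that
\[
[D_u,\Box]=-2\rho\,\Box-V^iD_i+AD_u
\]
for an operator~$A$ of order at most one. On~$G$ we therefore have
$[\hat D_u,\hat\Box]=-2\rho\,\hat\Box-V\cdot\xi+\bar A\hat D_u$. Extending this identity to
$\mathrm{Sym}^2_FG$ and applying it to~$q_0$, we get $2(V\cdot\xi)\,q_0=0$. Hence $V\cdot\xi$ vanishes
on~$\mathcal C$. Since $\mathcal C$ spans~$u^\perp$ and $V\perp u$, it follows that $V=0$.
\end{proof}

\section{Classes of functional dimension at least two}\label{SecMain}

We can now describe all side conditions which leave functions of more than one variable.

\begin{theorem}\label{TheoremMain}
Let $\E$ be a proper class of four-dimensional Lorentzian Einstein metrics of functional dimension
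$d\geqslant2$. Then $d=2$, and one of the following holds.

1) Generic metrics of~$\E$ are algebraically special.

2) Generic metrics of~$\E$ are of Petrov type~I and locally admit a non-null homothetic vector field,
which is a Killing field if $\Lambda\ne0$. The class depends on two or on four functions of two
variables.
\end{theorem}

\begin{proof}
By Proposition~\ref{PropThree}, $d=2$. Suppose that $Z$ contains a totally null plane. This plane is
then an irreducible component of~$Z$. Its ideal is generated by $X_1\cdot\xi$ and $X_2\cdot\xi$, where
the vectors $X_1$ and~$X_2$ span the same plane. By Gabber's theorem, $[X_1,X_2]$ lies in their span.
Generic metrics of~$\E$ thus carry an integrable field of complex totally null planes. Such a field
is spanned by two vectors of a null tetrad, one of them real, and its integrability means that the
real one is geodesic and shear-free. The Goldberg--Sachs theorem gives case~1).

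Otherwise, by Proposition~\ref{PropTwo}, the only two-dimensional component of~$Z$ is a
cone~$\mathcal C$. The discriminant of the Weyl spinor, whose vanishing characterizes algebraically
special metrics, is analytic on~$\E^2$. If it vanishes identically, we are again in case~1). If not,
generic metrics are of type~I. By~\eqref{EqShearFree} and Proposition~\ref{PropV}, they carry a real
non-null shear-free congruence with $V=0$. Proposition~\ref{PropHomothety} provides the homothetic
vector field.

Finally, by Lemma~\ref{LemmaReduced}, the module $\gr(\mathcal G/I)$ has multiplicity one or two
along~$\mathcal C$, and $\mathcal C$ has degree two. Lemma~\ref{LemmaChar} gives
$N(r)=s\,r^2/2+O(r)$ with $s=2$ or $s=4$.
\end{proof}

Homotheties are the symmetries used in Lie reduction of~\eqref{EqEinstein}. In view of
Note~\ref{NoteAuxiliary}, the theorem therefore has the following consequence for ansatzes.

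\begin{corollary}
Let an analytic ansatz, of any order and with any auxiliary unknowns, define a proper class of
Einstein metrics of Petrov type~I. If the class depends on functions of two variables, then its
generic metrics can also be obtained by Lie reduction to three independent variables.
\end{corollary}

\begin{note}
Both cases of Theorem~\ref{TheoremMain} occur. The Robinson--Trautman and Kundt metrics belong to
case~1). The static and the stationary vacuum metrics belong to case~2) and depend on two and on four
functions of two variables, respectively. These functions are the Cauchy data for the real and for the
complex Ernst potential; see~\cite{Stephani} for these families.
\end{note}

\begin{note}
Some lower bound on the functional dimension is necessary. A single analytic Einstein metric defines,
near a generic point, a class with $d=0$, and it need not be special or symmetric. We do not know
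whether the alternative of being algebraically special or homothetic persists for $d=1$. In that case
$Z$ consists of finitely many null directions, and Lemma~\ref{LemmaResonance} gives no information.
The Lorentzian signature is also essential. In the other signatures conjugation preserves each
ruling, and the half-flat metrics form a further proper class.
\end{note}

\begin{thebibliography}{99}\itemsep=0ex
\footnotesize

\bibitem{AndersonTorre}
Anderson I.M. and Torre C.G., Classification of local generalized symmetries for the vacuum Einstein
equations, {\it Comm. Math. Phys.}, 1996, {\bf 176}, 479--539; arXiv:gr-qc/9404030.

\bibitem{BlumanCole}
Bluman G.W. and Cole J.D., The general similarity solution of the heat equation,
{\it J. Math. Mech.}, 1969, {\bf 18}, 1025--1042.

\bibitem{Brinkmann}
Brinkmann H.W., Einstein spaces which are mapped conformally on each other,
{\it Math. Ann.}, 1925, {\bf 94}, 119--145.

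\bibitem{ChoquetBruhat}
Choquet-Bruhat Y., Construction de solutions radiatives approch\'ees des \'equations d'Einstein,
{\it Comm. Math. Phys.}, 1969, {\bf 12}, 16--35.

\bibitem{Gabber}
Gabber O., The integrability of the characteristic variety,
{\it Amer. J. Math.}, 1981, {\bf 103}, 445--468.

\bibitem{GoldbergSachs}
Goldberg J.N. and Sachs R.K., A theorem on Petrov types,
{\it Acta Phys. Polon.}, 1962, {\bf 22}, Suppl., 13--23.

\bibitem{EGA}
Grothendieck A., \'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie,
{\it Publ. Math. IH\'ES}, 1965, {\bf 24}, 5--231.

\bibitem{Isaacson}
Isaacson R.A., Gravitational radiation in the limit of high frequency. I, II,
{\it Phys. Rev.}, 1968, {\bf 166}, 1263--1280.

\bibitem{Li}
Li H., Lifting Ore sets of Noetherian filtered rings and applications,
{\it J. Algebra}, 1996, {\bf 179}, 686--703.

\bibitem{MacCallum}
MacCallum M.A.H., Finding and using exact solutions of the Einstein equations, 2006,
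arXiv:gr-qc/0601102.

\bibitem{Malgrange}
Malgrange B., {\it Syst\`emes diff\'erentiels involutifs}, Panoramas et Synth\`eses~19, Paris,
Soci\'et\'e Math\'ematique de France, 2005.

\bibitem{MTW}
Misner C.W., Thorne K.S. and Wheeler J.A., {\it Gravitation}, San Francisco, Freeman, 1973.

\bibitem{OR86}
Olver P.J. and Rosenau P., The construction of special solutions to partial differential equations,
{\it Phys. Lett. A}, 1986, {\bf 114}, 107--112.

\bibitem{OR87}
Olver P.J. and Rosenau P., Group-invariant solutions of differential equations,
{\it SIAM J. Appl. Math.}, 1987, {\bf 47}, 263--278.

\bibitem{Pantilie}
Pantilie R., Harmonic morphisms with 1-dimensional fibres on 4-dimensional Einstein manifolds,
{\it Comm. Anal. Geom.}, 2002, {\bf 10}, 779--814.

\bibitem{PantilieWood}
Pantilie R. and Wood J.C., Harmonic morphisms with one-dimensional fibres on Einstein manifolds,
{\it Trans. Amer. Math. Soc.}, 2002, {\bf 354}, 4229--4243; arXiv:math/0106101.

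\bibitem{Seiler}
Seiler W.M., Arbitrariness of the general solution and symmetries,
{\it Acta Appl. Math.}, 1995, {\bf 41}, 311--322.

\bibitem{Siklos}
Siklos S.T.C., Counting solutions of Einstein's equation,
{\it Class. Quantum Grav.}, 1996, {\bf 13}, 1931--1948.

\bibitem{Stephani}
Stephani H., Kramer D., MacCallum M., Hoenselaers C. and Herlt E.,
{\it Exact solutions of Einstein's field equations}, 2nd edition, Cambridge,
Cambridge University Press, 2003.

\bibitem{TorreAnderson}
Torre C.G. and Anderson I.M., Symmetries of the Einstein equations,
{\it Phys. Rev. Lett.}, 1993, {\bf 70}, 3525--3529; arXiv:gr-qc/9302033.

\bibitem{Yanenko}
Yanenko N.N., Compatibility theory and methods of integration of systems of nonlinear partial
differential equations, in {\it Proceedings of the Fourth All-Union Mathematical Congress}, Vol.~2,
Leningrad, Nauka, 1964, 247--252 (in Russian).

\bibitem{ZakharovSchulman}
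Zakharov V.E. and Schulman E.I., On additional motion invariants of classical Hamiltonian wave
systems, {\it Phys. D}, 1988, {\bf 29}, 283--320.

\end{thebibliography}
\end{document}
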